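# Irreducible Characters of GL_n(q) of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

## 1. The main result.

Let $q$ be a prime power and $G_n=GL_n(\mathbb F_q)$. Let $\Gamma$ be the set of cuspidal irreducible characters $\gamma$ of the groups $G_d$, $d=d(\gamma)\ge1$. The irreducible characters $\chi^{\boldsymbol\lambda}$ of $G_n$ are indexed by the functions $\boldsymbol\lambda$ from $\Gamma$ to partitions with $\sum_\gamma d(\gamma)|\boldsymbol\lambda(\gamma)|=n$ [9], [20]. If $\boldsymbol\lambda(\gamma)=\lambda$ and all other values are empty, we write $\chi^{\gamma,\lambda}$. When $\gamma$ is the trivial character of $G_1$ these are the *unipotent* characters $\chi^\lambda$. We label them so that $\chi^{(n)}$ is trivial and $\chi^{(1^n)}$ is the Steinberg character $\mathrm{St}$. In this paper we express every irreducible character of $G_n$, at an element that moves only $k$ dimensions, as a sum over factorizations in $G_k$.

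The model is a formula for the character $\zeta^\lambda$ of $\mathfrak S_n$ at $w\in\mathfrak S_k$:
$$n(n-1)\cdots(n-k+1)\,\frac{\zeta^\lambda(w)}{\zeta^\lambda(1)}=\sum_{uv=w}\operatorname{sgn}(v)\,N(u,v). \tag{1}$$
Here $N(u,v)$ counts the maps from $\{1,\dots,k\}$ to the squares of $\lambda$ that send each cycle of $u$ into a row and each cycle of $v$ into a column. Stanley [19] proved (1) for rectangles and conjectured the positivity that it implies for all shapes. Féray [5] proved the general case, and the form (1) is due to Féray and Śniady [7]. The formula underlies their character bounds and the interpretation of Kerov polynomials in [4]. Ben Dali and Dołęga [1] extended it to Jack polynomials.

For $G_n$ there are recursions for character values [13], estimates for character ratios [10], [15], and results on normalized characters of Hecke algebras [6]. We know of no earlier counterpart of (1).

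For $k\le n$ and $w\in G_k$, define the *normalized character*
$$\widehat\chi(w)=\frac{(q^n-1)(q^{n-1}-1)\cdots(q^{n-k+1}-1)}{\chi(1)}\cdot\frac1{q^{k(n-k)}}\sum_{Y}\chi\begin{pmatrix}w&Y\\0&1_{n-k}\end{pmatrix},$$
where $Y$ runs over all $k\times(n-k)$ matrices. If $1$ is not an eigenvalue of $w$, all matrices in the sum are conjugate to $w\oplus1_{n-k}$, so the average is just $\chi(w\oplus1_{n-k})$.

The role of the sign character is played by Alvis–Curtis duality [3, Chs. 8, 12]. This is the linear involution $D$ on class functions given by
$$D\chi^{\boldsymbol\lambda}=(-1)^{\,n-\sum_\gamma|\boldsymbol\lambda(\gamma)|}\,\chi^{\boldsymbol\lambda'},$$
where $\boldsymbol\lambda'$ is obtained by conjugating every partition. If the characteristic polynomial of $w\in G_k$ is squarefree, with $\ell$ irreducible factors, then for every class function $f$,
$$(Df)(w)=(-1)^{k-\ell}f(w). \tag{2}$$

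For a vector space $W$ whose dimension is divisible by $d=d(\gamma)$, let $\rho_\gamma$ be the character $\chi^{\gamma,(\dim W/d)}$ of $GL(W)$. Set $\rho_\gamma=0$ in other dimensions, and put $\rho_\gamma^*=D\rho_\gamma$. In the unipotent case, $\rho_\gamma=1$ and $\rho^*_\gamma=\mathrm{St}$.

The *diagram* of $\boldsymbol\lambda$ is obtained by drawing the nonempty diagrams $\boldsymbol\lambda(\gamma)$ in any order, each starting in the first unused row and the first unused column. Suppose it has $p$ rows and $r$ columns. Row $i$ belongs to a cuspidal character $\gamma_i$, and column $j$ to a cuspidal character $\gamma'_j$. The *content* $c(i,j)$ of a square is its column index minus its row index, both measured within its own partition.

Let $V=\mathbb F_q^k$, and consider two filtrations by subspaces,
$$V=E_1\supseteq E_2\supseteq\cdots\supseteq E_{p+1}=0,\qquad V=F_1\supseteq F_2\supseteq\cdots\supseteq F_{r+1}=0.$$
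There is a decomposition $V=\bigoplus V_{ij}$ with $E_a=\bigoplus_{i\ge a}V_{ij}$ and $F_b=\bigoplus_{j\ge b}V_{ij}$. The numbers $m_{ij}=\dim V_{ij}$ depend only on $E$ and $F$. Say that $(E,F)$ *fits* $\boldsymbol\lambda$ if $m_{ij}=0$ for all $(i,j)$ outside the diagram, and then set $c(E,F)=\sum m_{ij}c(i,j)$. For a single partition $\lambda$, fitting means that $E_i\cap F_j=0$ whenever $(i,j)\notin\lambda$. For $u,v\in G_k$ define
$$N_{\boldsymbol\lambda}(u,v)=\sum_{(E,F)}q^{c(E,F)}\prod_{i=1}^p\rho^*_{\gamma_i}\big(u|_{E_i/E_{i+1}}\big)\prod_{j=1}^r\rho_{\gamma'_j}\big(v|_{F_j/F_{j+1}}\big),$$
summed over the pairs that fit $\boldsymbol\lambda$ and satisfy $uE=E$ and $vF=F$.

**Theorem 1.** *For every irreducible character $\chi=\chi^{\boldsymbol\lambda}$ of $G_n$, every $k\le n$ and every $w\in G_k$,*
$$(D\widehat\chi)(w)=q^{-\binom k2}\sum_{uv=w}N_{\boldsymbol\lambda}(u,v), \tag{3}$$
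*where $u,v\in G_k$. In particular, suppose that the characteristic polynomial of $w$ is squarefree, has $\ell$ irreducible factors, and does not vanish at $1$. Then*
$$\frac{\chi(w\oplus1_{n-k})}{\chi(1)}\prod_{i=0}^{k-1}(q^{n-i}-1)=(-1)^{k-\ell}q^{-\binom k2}\sum_{uv=w}N_{\boldsymbol\lambda}(u,v).$$

Since $D$ is an involution, (3) determines $\widehat\chi$ on all of $G_k$.

The proof rests on an identity in a Hecke algebra. Fix $\gamma\in\Gamma$, put $d=d(\gamma)$ and $Q=q^d$, and suppose $k=dm$. Choose a flag $0=V_0\subset V_1\subset\cdots\subset V_m=V$ with $\dim V_t=dt$, and let $P$ be its stabilizer in $G=G_k$. Let $\sigma$ be the irreducible character of $P$ given by $\gamma$ on every quotient $V_t/V_{t-1}$. Let $\varepsilon\in\mathbb C[P]$ be a primitive idempotent affording $\sigma$, and set $H=\varepsilon\,\mathbb C[G]\,\varepsilon$. We use the following standard facts, taken from [11, Ch. 1] and [12] for (a) and (b), and from [17] for (c) and (d).

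**(a)** $H$ is the Iwahori–Hecke algebra of $\mathfrak S_m$ with parameter $Q$. Its standard basis element $T_x$ is supported on $PxP$, where $x$ is regarded as a block permutation matrix. The generators satisfy $T_i^2=(Q-1)T_i+Q$.

**(b)** If $M$ is an irreducible $G$-module, then $\varepsilon M=0$ unless $M$ has character $\chi^{\gamma,\mu}$ for some $\mu\vdash m$. In that case $\varepsilon M$ is the Specht module $S^\mu$. The $T_i$ act by $Q$ on $S^{(m)}$ and by $-1$ on $S^{(1^m)}$. The same correspondence holds between a parabolic subgroup containing $P$ and the associated Young subalgebra of $H$.

**(c)** The coefficient $\tau(h)$ of the identity element of $H$ in $h$ is a nondegenerate trace. We have $\tau(T_xT_y)=Q^{\ell(x)}$ if $xy=1$, and $\tau(T_xT_y)=0$ otherwise. The subalgebras $H_t$ associated with $\mathfrak S_t$ satisfy $H_t=H_{t-1}+H_{t-1}T_{t-1}H_{t-1}$ for $t\ge2$.

**(d)** The Jucys–Murphy element
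$$L_t=1+(Q-1)\sum_{i<t}Q^{i-t}T_{(i,t)}$$
commutes with $H_{t-1}$. On the seminormal basis vector of a standard tableau it acts by $Q^{c}$, where $c$ is the content of the square containing $t$.

For a decreasing filtration $F$ with $F_1=V$, let $P_F$ be its stabilizer, and put
$$|F|=\sum_{j\ge1}\dim F_j,\qquad \rho_F(v)=\prod_j\rho_\gamma\big(v|_{F_j/F_{j+1}}\big).$$

**Lemma.** *Let $1\le r_1\le\cdots\le r_m$ be integers, and let*
$$X=\sum_F q^{|F|}\sum_{v\in P_F}\rho_F(v)\,v^{-1},$$
*where $F$ runs over the filtrations with $V_t\cap F_{r_t+1}=0$ for $1\le t\le m$. Then*
$$\varepsilon X\varepsilon=q^{\binom k2}\prod_{t=1}^m Q\,(Q^{r_t}L_t-1).$$

**Proof.** We show that both sides have the same pairing under $\tau$ with every $h\in H$. For an element $y$ of the group algebra, write $y(g)$ for the coefficient of $g$. By (a), $\tau(h)=h(1)/\varepsilon(1)$. Since $\gamma(1)=(q-1)(q^2-1)\cdots(q^{d-1}-1)$, we have
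$$\frac1{\varepsilon(1)}=\frac{|P|}{\sigma(1)}=q^{d^2\binom m2+m\binom d2}(Q-1)^m=q^{\binom k2}(Q-1)^m.$$
Therefore
$$\tau(h\,\varepsilon X\varepsilon)=q^{\binom k2}(Q-1)^m\sum_Fq^{|F|}\sum_{v\in P_F}h(v)\rho_F(v). \tag{4}$$
Only filtrations whose dimensions are all divisible by $d$ contribute.

Fix such a sequence of dimensions. Let $F^0$ be the filtration of this type made of members of the flag $(V_t)$. The module induced from $\rho_{F^0}$ is a direct sum $I=\bigoplus_F I_F$ over the filtrations of this type, where $I_F$ affords $\rho_F$. The inner sum in (4) is the trace of the diagonal block of $h$ on $I_F$.

For a $P$-orbit $O$ of filtrations, put $I_O=\bigoplus_{F\in O}I_F$. This space is stable under $\varepsilon$, and $h=\varepsilon h\varepsilon$. Hence the inner sums over $F\in O$ add up to the trace of the diagonal block of $h$ on $\varepsilon I_O$.

By (b), $\varepsilon I_{F^0}$ is spanned by one vector $e$, on which the generators of the Young subalgebra act by $Q$. The $H$-module $\varepsilon I$ is induced from this line. It therefore has the basis $T_xe$, where $x$ runs over the minimal coset representatives. By (a), $T_xe$ lies in $I_O$ for $O=PxF^0$. These orbits are distinct, so $\varepsilon I_O$ is one-dimensional for each of them and zero for every other orbit.

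Label the orbit $PxF^0$ by the word $a=a_1\cdots a_m$ for which
$$\dim(V_t\cap F_j)=d\cdot\#\{s\le t: a_s\ge j\},$$
and write $[a]=T_xe$. The word of $F^0$ is weakly decreasing. Thus
$$T_i[a]=\begin{cases}Q[a],&a_i=a_{i+1},\\ [s_ia],&a_i>a_{i+1},\\ Q[s_ia]+(Q-1)[a],&a_i<a_{i+1},\end{cases} \tag{5}$$
where $s_i$ exchanges the letters in positions $i$ and $i+1$. On the orbit labelled $a$ we have $q^{|F|}=Q^{a_1+\cdots+a_m}$. Because the $r_t$ are weakly increasing, the condition imposed on $F$ says exactly that $a_t\le r_t$ for all $t$.

For $h\in H_t$, acting by (5) on words of length $t$, let $h_{ab}$ denote its matrix entries and set
$$\varphi_t(h)=\sum_{a:\ 1\le a_s\le r_s\ (s\le t)}Q^{a_1+\cdots+a_t}\,h_{aa}.$$
We have shown that the sum over $F$ in (4) equals $\varphi_m(h)$. Put
$$z_t=Q+Q^2+\cdots+Q^{r_t},\qquad Z_t=\frac{Q(Q^{r_t}L_t-1)}{Q-1}=z_t+Q^{r_t+1}\sum_{i<t}Q^{i-t}T_{(i,t)}.$$
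It remains to prove that
$$\varphi_t(h)=\tau(hZ_1\cdots Z_t)\qquad(h\in H_t). \tag{6}$$

We use induction on $t$. For $t=1$ and $h=1$ both sides equal $z_1$. Let $t\ge2$ and $h,h'\in H_{t-1}$. We claim that
$$\varphi_t(h)=z_t\,\varphi_{t-1}(h),\qquad \varphi_t(hT_{t-1}h')=Q^{r_t+1}\varphi_{t-1}(hh'). \tag{7}$$
The first identity holds because $h$ does not affect the last letter.

For the second, note that $h$ and $h'$ only rearrange the first $t-1$ letters, all of which are at most $r_t$. An entry of $T_{t-1}$ between two words with the same last letter $j$ vanishes unless the words are equal. If the next-to-last letter is $b\le r_t$, then by (5) the sum of these diagonal entries, weighted by $Q^j$, is
$$Q\cdot Q^b+(Q-1)\sum_{j=b+1}^{r_t}Q^j=Q^{r_t+1}.$$
This does not depend on $b$, and (7) follows.

Now let $x\in\mathfrak S_{t-1}$. Then $x$ is never equal to $(i,t)$. Also $xs_{t-1}\neq1$, and $xs_{t-1}=(i,t)$ only when $x=1$ and $i=t-1$. Hence (c) gives
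$$\tau(yZ_t)=z_t\,\tau(y),\qquad \tau(yT_{t-1}Z_t)=Q^{r_t+1}\tau(y)\qquad(y\in H_{t-1}).$$
Since $\tau$ is a trace and $Z_t$ commutes with $H_{t-1}$, the right-hand side of (6) also satisfies (7). By (c), the identities (7) determine a linear form on $H_t$ from one on $H_{t-1}$. This proves (6). $\ \Box$

When all the $r_t$ are equal, (7) is the Markov property of the Ocneanu trace [14]. The use of Jucys–Murphy elements together with a tableau formula follows Féray's proof of (1).

**Proof of Theorem 1.** Write $\circ$ for Harish-Chandra induction. Under Harish-Chandra induction and restriction, the class functions on all the $G_n$ form a Hopf algebra. It is a tensor product of copies of the algebra of symmetric functions, one for each $\gamma$, and $\chi^{\boldsymbol\lambda}$ corresponds to $\bigotimes_\gamma s_{\boldsymbol\lambda(\gamma)}$ [20, §9]. Green's degree formula [16, IV (6.7)] can be written
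$$\chi^{\boldsymbol\lambda}(1)=\prod_{i=1}^n(q^i-1)\prod_\gamma(-1)^{|\boldsymbol\lambda(\gamma)|}\,s_{\boldsymbol\lambda(\gamma)}(1,q^{d(\gamma)},q^{2d(\gamma)},\dots),$$
where the specializations are evaluated as rational functions. The average over $Y$ in the definition of $\widehat\chi$ is the Harish-Chandra restriction of $\chi$, evaluated at $(w,1)$. Hence
$$\widehat\chi^{\boldsymbol\lambda}=\sum_{\boldsymbol\nu}\chi^{\boldsymbol\nu}\prod_\gamma S_{\boldsymbol\nu(\gamma)}\big(\boldsymbol\lambda(\gamma);q^{d(\gamma)}\big),\qquad S_\nu(\lambda;Q)=(-1)^{|\nu|}\frac{s_{\lambda/\nu}(1,Q,Q^2,\dots)}{s_\lambda(1,Q,Q^2,\dots)}, \tag{8}$$
where $\chi^{\boldsymbol\nu}$ runs over the irreducible characters of $G_k$. We use (8) to define $\widehat\chi=0$ for $k>n$, and we prove (3) for all $k\ge0$. For $k=0$ both sides equal $1$.

We first reduce to a single cuspidal character. Summed over all $k$, formula (8) is the $\circ$-product of the corresponding sums for the characters $\chi^{\gamma,\boldsymbol\lambda(\gamma)}$. The map $D$ respects this product.

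The right-hand side of (3) factors in the same way. Suppose $(E,F)$ fits $\boldsymbol\lambda$, and that the $b$th partition in the diagram begins at the square $(i,j)$. The matrix $(m_{ij})$ is block diagonal, so $E_i=F_j$; call this subspace $W_b$, and put $W_{b+1}=0$ if the $b$th partition is the last. Giving $(E,F)$ is then the same as giving the filtration $W$ and, on each quotient $W_b/W_{b+1}$, a pair of filtrations fitting the $b$th partition. The weights multiply, and $u$, $v$ and $w$ all stabilize $W$.

Let $k_b=\dim W_b/W_{b+1}$. A choice of factorizations of $w$ on the quotients lifts to exactly $q^{\sum_{a<b}k_ak_b}$ factorizations in the stabilizer of $W$. Since
$$\binom k2-\sum_{a<b}k_ak_b=\sum_b\binom{k_b}2,$$
the sum over $W$ is the required $\circ$-product.

So assume $\chi=\chi^{\gamma,\lambda}$, where $\lambda$ has $p$ parts, and put $d=d(\gamma)$ and $Q=q^d$. Both sides of (3) vanish unless $k=dm$ for some $m$. Now $c(E,F)=|F|-|E|$. Let $\Phi(w)=\sum_{uv=w}N_{\boldsymbol\lambda}(u,v)$, which is a class function on $G=G_k$. If $M$ is an irreducible $G$-module, the coefficient of its character in $\Phi$ is
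$$\frac1{|G|}\sum_E q^{-|E|}\operatorname{tr}_M(X_EU_E), \tag{9}$$
where
$$U_E=\sum_{u\in P_E}\prod_i\rho^*_\gamma\big(u|_{E_i/E_{i+1}}\big)\,u^{-1},\qquad X_E=\sum_{F:\,(E,F)\text{ fits}}q^{|F|}\sum_{v\in P_F}\rho_F(v)\,v^{-1}.$$

Fix $E$ with $\dim E_i/E_{i+1}=d\alpha_i$, and choose the flag $(V_t)$ to refine $E$. Put $r_t=\lambda_i$ when $E_{i+1}\subsetneq V_t\subseteq E_i$. Then $r_1\le\cdots\le r_m$. The pair $(E,F)$ fits $\lambda$ if and only if $V_t\cap F_{r_t+1}=0$ for all $t$. So $X_E$ is the element $X$ of the lemma.

Let $B$ be the irreducible $P_E$-module with character $\prod_i\chi^{\gamma,(1^{\alpha_i})}$. Write the $B$-isotypic component of $M$ as $B\otimes K$. On $M$, the element $U_E$ acts as $(-1)^{k-m}|P_E|/\dim B$ times the projection onto this component. The element $X_E$ commutes with $P_E$, so it acts on $B\otimes K$ as $1\otimes\xi$ for some operator $\xi$. Hence
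$$\operatorname{tr}_M(X_EU_E)=(-1)^{k-m}|P_E|\operatorname{tr}\xi. \tag{10}$$

By (b), $\varepsilon B$ is one-dimensional. Moreover, $\varepsilon B\otimes K$ is the subspace of $\varepsilon M$ on which all generators of the Young subalgebra of $E$ act by $-1$. Thus $\operatorname{tr}\xi$ is the trace of $\varepsilon X_E\varepsilon$ on that subspace. It is zero unless $M$ has character $\chi^{\gamma,\mu}$ for some $\mu\vdash m$, which we now assume.

In seminormal form, the restriction of $S^\mu$ to the Young subalgebra is a direct sum indexed by the chains
$$\varnothing=\mu^{p+1}\subseteq\mu^p\subseteq\cdots\subseteq\mu^1=\mu,\qquad|\mu^i/\mu^{i+1}|=\alpha_i.$$
Each summand is a tensor product of skew Specht modules. It contains the sign representation once if every $\mu^i/\mu^{i+1}$ is a vertical strip, and not at all otherwise. By the lemma and (d), $\varepsilon X_E\varepsilon$ acts on the summand as the scalar
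$$q^{\binom k2}\prod_i\ \prod_{\square\in\mu^i/\mu^{i+1}}Q\,(Q^{\lambda_i+c(\square)}-1).$$

There are $|G|/|P_E|$ filtrations with the same dimensions as $E$, and $q^{-|E|}=\prod_iQ^{-i\alpha_i}$. Write $i$ in the squares of $\mu^i/\mu^{i+1}$ and transpose, which changes the sign of every content. By (9) and (10), the coefficient of $\chi^{\gamma,\mu}$ in $\Phi$ is
$$(-1)^{k-m}q^{\binom k2}\sum_R\ \prod_{\square\in\mu'}Q^{1-R(\square)}\big(Q^{\lambda_{R(\square)}-c(\square)}-1\big). \tag{11}$$
Here $R$ runs over the *reverse tableaux* of shape $\mu'$ with entries in $\{1,\dots,p\}$: their rows decrease weakly and their columns decrease strictly.

The sum over $R$ in (11) equals $S_{\mu'}(\lambda;Q)$. This is the formula of Chen and Stanley [2]. We recall why it holds for every shape $\nu=\mu'$, including those not contained in $\lambda$. If $\nu$ has more than $p$ parts, both sides vanish. Otherwise, substitute
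$$h_{l-s}(1,Q,\dots)=(-1)^sQ^{-\binom s2}\,h_l(1,Q,\dots)\prod_{i=0}^{s-1}(Q^l-Q^i)$$
into the Jacobi–Trudi determinants of order $p$ for $s_{\lambda/\nu}$ and $s_\lambda$. This gives
$$S_\nu(\lambda;Q)=s_\nu(x\,|\,a)\prod_{\square\in\nu}Q^{1-p-c(\square)},\qquad x_i=Q^{\lambda_i+p-i},\quad a_j=Q^{j-1},$$
where $s_\nu(x\,|\,a)$ is the factorial Schur function [16, Ex. I.3.20]. It is symmetric in $x_1,\dots,x_p$ and equals $\sum_{T}\prod_\square(x_{T(\square)}-a_{T(\square)+c(\square)})$, summed over semistandard tableaux $T$. Reversing the order of the $x_i$ and putting $R=p+1-T$ gives the sum in (11).

We conclude that
$$q^{-\binom k2}\Phi=\sum_{\nu\vdash m}(-1)^{k-m}S_\nu(\lambda;Q)\,\chi^{\gamma,\nu'},$$
which is $D\widehat\chi$ by (8). The second assertion of the theorem follows from (2). $\ \Box$

## 2. Consequences.

For a rectangle, every pair of filtrations fits, and the two sums separate. Let $p\times r$ be the shape with $p$ rows of length $r$. Define
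$$A_p(u)=\sum_{\substack{uE=E\\E_{p+1}=0}}q^{-|E|}\prod_i\mathrm{St}\big(u|_{E_i/E_{i+1}}\big),\qquad B_r(v)=\sum_{\substack{vF=F\\F_{r+1}=0}}q^{|F|}.$$
For the unipotent character of this shape, Theorem 1 becomes
$$(D\widehat\chi^{\,p\times r})(w)=q^{-\binom k2}\sum_{uv=w}A_p(u)B_r(v).$$
If the characteristic polynomial of $u$ is squarefree, with irreducible factors of degrees $d_1,\dots,d_l$, then
$$A_p(u)=(-1)^{k-l}\prod_{i=1}^l\sum_{j=1}^pq^{-jd_i},\qquad B_r(u)=\prod_{i=1}^l\sum_{j=1}^rq^{jd_i}.$$
At $q=1$ these become $(-1)^{k-l}p^l$ and $r^l$. They are the weights in the rectangular formula of [19], once the sign (2) is taken into account.

Theorem 1 also gives the analogue for $G_n$ of the multirectangular character polynomials of [19].

**Proposition 1.** *Fix $q$, $s\ge1$ and $w\in G_k$. Let $\lambda$ have $p_a$ rows of length $r_a$ for $1\le a\le s$, where $r_1>\cdots>r_s$. Then $\widehat\chi^\lambda(w)$ is a polynomial in*
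$$x_a=q^{r_a},\qquad y_a=q^{-(p_1+\cdots+p_a)}\qquad(1\le a\le s),$$
*of degree at most $k$ in each of the two sets of variables.*

**Proof.** Since $D$ is linear, it suffices to treat the right-hand side of (3). The numbers $p_1+\cdots+p_a$ cut the row indices into $s$ intervals, and the numbers $r_a$ do the same for the column indices.

For a pair $(E,F)$, record the two flags obtained by deleting repetitions, together with the interval in which each jump occurs. The possible records form a finite set that does not depend on the $p_a$ or the $r_a$. The record determines whether the pair fits $\lambda$, whether it is stable, and the Steinberg factors.

Summing $q^{|F|-|E|}$ over the positions of the jumps gives a product of sums of the form
$$\sum_{A<j_1<\cdots<j_l\le B}z^{e_1j_1+\cdots+e_lj_l}.$$
Here $(A,B]$ is one of the intervals, and $e_i\ge1$ are the dimensions of the jumps. We have $z=q$ for columns and $z=q^{-1}$ for rows.

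By induction on $l$, such a sum is a polynomial in $z^A$ and $z^B$ of degree at most $e_1+\cdots+e_l$. Indeed, the sum over $j_l$ involves only geometric series whose ratio is a positive power of $z$. The jumps of each filtration have total dimension $k$, which gives the degree bound. $\ \Box$

For example, let $w\in G_2$ have irreducible characteristic polynomial, and put $x=q^r$ and $y=q^{-p}$. Then
$$\widehat\chi^{\,p\times r}(w)=\frac{(x-1)(1-y)\big((q+1+q^{-1})xy-x-y-1\big)}{1-q^{-2}}.$$
After division by $(q-1)^2$, this tends to $pr(r-p)$ as $q\to1$, which is the value of (1) at a transposition.

The averaging in the definition of $\widehat\chi$ loses no information.

**Proposition 2.** *Let $g\in G_n$ with $\operatorname{rank}(g-1)=k$, and let $w$ be the restriction of $g$ to the image of $g-1$. Write*
$$g_Y=\begin{pmatrix}w&Y\\0&1_{n-k}\end{pmatrix},$$
*and let $b$ be the number of $Y$ with $\operatorname{rank}(g_Y-1)=k$. Then $b>0$, and for every irreducible character $\chi$,*
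$$b\,\frac{\chi(g)}{\chi(1)}=\frac{q^{k(n-k)}\,\widehat\chi(w)}{\prod_{i=0}^{k-1}(q^{n-i}-1)}-\sum_{Y:\ \operatorname{rank}(g_Y-1)<k}\frac{\chi(g_Y)}{\chi(1)}.$$
*Thus every value $\chi(g)/\chi(1)$ is determined by the factorization sums (3) in the groups $G_j$ with $j\le\operatorname{rank}(g-1)$.*

**Proof.** In a basis adapted to the image of $g-1$, the matrix of $g$ is some $g_Y$. Hence $b>0$.

The rank of $g_Y-1$ is $k$ exactly when $Y$ induces a surjection $\mathbb F_q^{n-k}\to\operatorname{coker}(w-1)$. Conjugation by block triangular matrices replaces $Y$ with $(Y+(w-1)Z)A$, where $Z$ is arbitrary and $A\in G_{n-k}$. These operations act transitively on the matrices $Y$ that induce a surjection. So all the corresponding $g_Y$ are conjugate to $g$.

The identity now follows from the definition of $\widehat\chi$, and the last assertion follows by induction on $k$. $\ \Box$

**Note.** Theorem 1 carries the formula of [19], [5] and [7] over to all irreducible characters of $GL_n(q)$. It does not settle the main open problem for the Jack deformation of that formula, namely the positivity conjectures of Goulden and Jackson [8]; see [18] for their present state. We also have no counterpart of (3) for the unitary, symplectic or orthogonal groups. For the last two families the character degrees involve both hooks and cohooks. Is there a condition on a pair of isotropic filtrations that plays the role of fitting?
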